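# First-Order Rewritable TBoxes: Model-Theoretic Characterizations and Decidability

Claude

*Autonomous unpublished manuscript*

**Abstract.** A description logic TBox is first-order (FO) rewritable if the certain answers to every conjunctive query can be obtained by evaluating an FO formula directly on the data. We prove that this property is decidable for $\mathcal{ALCI}$-TBoxes, with no restriction on disjunction or nesting depth. The procedure rests on a semantic characterization in terms of direct products and retracts, and on a theorem stating that least models are assembled from finitely many regular trees. The proof also yields a linear bound on the depth of rewritings of tree-shaped queries.

## 1 Introduction

Since DL-Lite was proposed [Calvanese et al., 2007], rewriting into first-order logic has been a main route to scalable query answering with description logic (DL) ontologies: the query and the TBox are compiled into SQL, and the data is left untouched. DL-Lite guarantees by its syntax that this is always possible. Many ontologies use disjunction and nested restrictions, however, sometimes in ways that no query can detect. For these, one would like to know whether the guarantee holds anyway.

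For a single query, rewritability with respect to an $\mathcal{ALCI}$-TBox is decidable [Bienvenu et al., 2014; Feier et al., 2019]. But an ontology is usually written before its queries are known. Lutz and Wolter [2012] therefore called a TBox *FO-rewritable* if all conjunctive queries are, and gave decision procedures for restricted classes, including TBoxes of depth one. Related properties that quantify over all queries are undecidable with functional roles [Lutz and Wolter, 2017], and Hernich et al. [2017] identified depth two as an obstacle to the known methods. Normalization does not remove depth, since queries can see the fresh concept names. To our knowledge, decidability of FO-rewritability has remained open even for $\mathcal{ALC}$. The aim of this paper is to settle it.

**Theorem 1.** *It is decidable whether an $\mathcal{ALCI}$-TBox is FO-rewritable.*

We take a product construction from Lutz, Piro and Wolter [2011], who decide whether a TBox is logically equivalent to one in a weaker DL. They replace the quantifier over candidate TBoxes by closure conditions on models, proved with direct products and $\omega$-saturation, and test invariance by elimination procedures on types. We adapt one of their characterizations to the *retracts* of models, which are all that queries can see.

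Section 3 shows that least models, where they exist, are built from a bounded stock of regular trees. Section 4 characterizes and decides when certain answers are determined by tree-shaped data. Section 5 decides whether every query depends on only a bounded part of such data. Materializability, unraveling tolerance, and the reduction from conjunctive to tree-shaped queries are due to Lutz and Wolter [2012; 2017]. Bounded-depth criteria for single queries appear in [Bienvenu et al., 2013]. We also use progress measures as for two-way automata [Vardi, 1998], the power set construction of Feder and Vardi [1998], and a Ramsey argument in the style of Bodirsky and Pinsker [2011]. The longer proofs are in the appendix.

## 2 Preliminaries

A *role* $R$ is a role name $r$ or an inverse $r^-$. $\mathcal{ALCI}$-concepts are built from $\top$ and concept names using $\neg$, $\sqcap$ and $\exists R.C$. A TBox is a finite set of concept inclusions, with the usual semantics. An *ELIQ* is a concept without $\neg$, and its *depth* is its nesting depth of $\exists$. A *positive concept* may also use $\sqcup$, and is equivalent to a finite disjunction of ELIQs.

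We call $e$ an *$R$-neighbor* of $d$ in $\mathcal I$ if $(d,e)\in R^{\mathcal I}$. An interpretation is *locally finite* if each element has finitely many neighbors. "Maps to" always refers to homomorphisms. To *attach* one interpretation to another at $d$ is to form their union, renamed so that they share only $d$.

An *ABox* $\mathcal A$ is a finite interpretation with finitely many non-empty symbols, and its elements are *individuals*. Individuals occurring in no assertion can be simulated by an unused concept name. A model of $\mathcal A$ is an interpretation containing it. A *tree* is a connected ABox whose role assertions, read as undirected edges, form no cycle, loop or parallel pair. A tree with a chosen root can be read as an ELIQ, and conversely.

A statement is *certain* in $\mathcal A$ if it holds in all models of $\mathcal T$ and $\mathcal A$, and $\mathcal A$ is *consistent* if there is such a model. The TBox $\mathcal T$ is **FO-rewritable** if for every conjunctive query (CQ) $q(\bar x)$ there is an FO formula $\varphi(\bar x)$ such that, for all ABoxes $\mathcal A$ and tuples $\bar a$ of individuals,
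$$q(\bar a)\text{ is certain in }\mathcal A\quad\text{iff}\quad \mathcal A\models\varphi(\bar a).$$
Queries and ABoxes may use any symbols. Unsatisfiable TBoxes are trivially FO-rewritable, so we fix a satisfiable $\mathcal T$ with signature $\Sigma$.

The *type* of an element is the set of subconcepts of $\mathcal T$, and negations thereof, that it satisfies. The set $\mathsf{tp}$ of types occurring in models of $\mathcal T$ is computable. Write $t\leadsto_R t'$ if $C\in t'$ implies $\exists R.C\in t$, and $C\in t$ implies $\exists R^-.C\in t'$, whenever these restrictions are subconcepts of $\mathcal T$. A *typing* of $\mathcal I$ is a map $h:\Delta^{\mathcal I}\to\mathsf{tp}$ such that $h(d)$ contains all concept names from $\Sigma$ true at $d$, and $h(d)\leadsto_R h(e)$ for every $R$-neighbor $e$ of $d$. We use four known facts.

**(F1)** Let $h$ be a typing of $\mathcal I$. Suppose that all concept names in $h(d)$ hold at $d$, and that for each $\exists R.C\in h(d)$, some $R$-neighbor $e$ of $d$ has $C\in h(e)$. Then $\mathcal I$ is a model of $\mathcal T$ in which each $d$ has type $h(d)$. In particular, any typing yields a model when models realizing the assigned types are attached.

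**(F2)** Let $\mathbb B_{\mathcal T}$ have domain $\mathsf{tp}$, with concept names given by membership and roles by $\leadsto$. An ABox is consistent iff it maps to $\mathbb B_{\mathcal T}$. For an ELIQ $C$, define $\mathbb B_C$ likewise from the types over $\mathcal T$ and $C$, with a fresh concept name $N$ true at the types without $C$. Then $\bigvee_{a\in M}C(a)$ is certain in $\mathcal A$ iff $\mathcal A\cup\{N(a)\mid a\in M\}$ does not map to $\mathbb B_C$. Symbols outside the signature of the target are ignored here. Hence inconsistency and certain ELIQs are preserved under homomorphisms of ABoxes. See [Bienvenu et al., 2014].

**(F3)** For finite $\mathbb B$, the class of finite structures mapping to $\mathbb B$ is FO-definable iff there are finitely many trees, called *obstructions*, such that a finite structure fails to map to $\mathbb B$ exactly when some obstruction maps to it [Atserias, 2008; Rossman, 2008; Nešetřil and Tardif, 2000]. This property of $\mathbb B$ is decidable [Larose et al., 2007].

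**(F4)** The monadic second-order (MSO) theory of the ordered tree $\mathbb N^*$ is decidable [Rabin, 1969].

A *materialization* of $\mathcal A$ is a model of $\mathcal T$ and $\mathcal A$ in which the individuals satisfy only certain ELIQs. The TBox is *materializable* if every consistent ABox has one, and *materializable on trees* if every consistent tree over $\Sigma$ has one.

**Example 2.** Let $\mathcal T_1=\{A\sqsubseteq\exists r.(\forall s.B_1\sqcup\forall s.B_2)\}$. Giving each instance of $A$ a fresh, unlabeled $r$-successor turns an ABox into a model that maps to all its models. So $\mathcal T_1$ has the same certain answers as $\{A\sqsubseteq\exists r.\top\}$ and is FO-rewritable, although it is not preserved under products. The TBox $\{\exists r.A\sqsubseteq A\}$ is materializable, but not FO-rewritable, since the query $A(x)$ expresses reachability.

## 3 Characterizing Least Models

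Least models contain infinite trees, which we describe by recursive queries. A *pattern* $S$ is a finite set of *states*. Each state has a definition of one of the forms
$$A,\qquad \sqcap Z,\qquad \exists R.\sqcup Z,$$
where $A$ and $R$ are over $\Sigma$ and $Z\subseteq S$. Definitions may be cyclic. The *approximations* of $s$ are the positive concepts $s^0=\top$ and $s^{n+1}$, obtained from the definition of $s$ by replacing each $z\in Z$ by $z^n$. Put
$$\mathrm{rk}_{\mathcal I}(d)(s)=\sup\{n\mid d\in(s^n)^{\mathcal I}\},\qquad L_{\mathcal I}(d)=\{s\mid \mathrm{rk}_{\mathcal I}(d)(s)=\infty\}.$$
The sets $L_{\mathcal I}(d)$ can only grow along homomorphisms.

A *support* is a map $L:\Delta^{\mathcal I}\to 2^S$ such that, for all $s\in L(d)$:

- if $s=A$, then $d\in A^{\mathcal I}$;
- if $s=\sqcap Z$, then $Z\subseteq L(d)$;
- if $s=\exists R.\sqcup Z$, then $L(e)$ meets $Z$ for some $R$-neighbor $e$ of $d$.

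Every support is pointwise contained in $L_{\mathcal I}$. If $\mathcal I$ is locally finite or $\omega$-saturated, then $L_{\mathcal I}$ is itself a support.

Supports certify that states hold, and rankings certify that they fail. A *vector* is a map $u:S\to\mathbb N\cup\{\infty\}$. Its *shape* consists of the preorder it induces on $S$ and its set of infinite entries. Vectors $u,u'$ are *$R$-compatible* if $u'(z)<u(s)$ whenever $s=\exists R.\sqcup Z$, $z\in Z$ and $u(s)$ is finite, and likewise with $u,u'$ exchanged and $R^-$ for $R$. Shapes are $R$-compatible if they have $R$-compatible representatives. A *ranking* $\rho$ of $\mathcal I$ assigns vectors to elements so that:

- $\rho(d),\rho(e)$ are $R$-compatible whenever $e$ is an $R$-neighbor of $d$;
- a conjunction of finite rank at $d$ has a conjunct of smaller rank at $d$;
- a concept name of finite rank at $d$ is false at $d$.

The map $\mathrm{rk}_{\mathcal I}$ is a ranking, and rankings pull back along homomorphisms. By induction, $\rho(d)(s)<n$ implies $d\notin(s^n)^{\mathcal I}$. Replacing all entries $\ge j$ by $\infty$ gives a ranking $\rho^{<j}$, and

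$$\rho^{<j+1}(d),\ \rho^{<j}(e)\text{ are $R$-compatible whenever $e$ is an $R$-neighbor of }d.\tag{1}$$

**Lemma 3.** *Let $\rho_0$ be a ranking of $\mathcal I_0$, and let $m\geq1$. At finitely many elements $d$, attach an interpretation with a ranking $\rho_d$ such that $\rho_d(d)$ has the shape of $\rho_0(d)$ and finite entries below $m$. The union has a ranking that retains all shapes and equals $m(\rho_0+1)$ on $\mathcal I_0$.*

*Proof.* Choose a strictly increasing $f_d:\mathbb N\to\mathbb N$ sending each finite $\rho_d(d)(s)$ to $m(\rho_0(d)(s)+1)$. It exists because the shapes agree, the arguments are below $m$, and the targets are positive multiples of $m$. The rankings $m(\rho_0+1)$ and $f_d\circ\rho_d$ agree on shared elements, so they form a ranking of the union. ∎

A pair $(t,\omega)$ is *realizable* if some model of $\mathcal T$ has an element of type $t$ and a ranking with shape $\omega$ at that element. Let $\omega_\infty$ be the shape without finite entries. Every $(t,\omega_\infty)$ with $t\in\mathsf{tp}$ is realizable.

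**Lemma 4.** *The realizable pairs can be computed from $\mathcal T$ and $S$.*

The *type pattern* $S_{\mathcal T}$ has a state for each concept name in $\Sigma$ and for each $t\in\mathsf{tp}$. The state $t$ is the conjunction of the concept names in $t$ and, for each $\exists R.C\in t$, a further state
$$\exists R.\sqcup\{t'\mid t\leadsto_R t',\ C\in t'\}.$$
We use this pattern unless another is specified.

A *premodel* is a retract of a model of $\mathcal T$: it is contained in a model that maps onto it by a homomorphism fixing its elements.

**Lemma 5.** *$\mathcal I$ is a premodel iff it has a typing $h$ and a support $L$ with $h(d)\in L(d)$ for all $d$.*

*Proof.* In a model, assigning to each element its type and the conjuncts of that state gives a support. For a retract, restrict the types, and take the union of this support over each fiber of the retraction.

Conversely, let $t\in L(d)$. Build a possibly infinite tree with nodes labeled $(t',e)$, where $t'\in L(e)$, starting from $(t,d)$. For each $\exists R.C\in t'$, give the node an $R$-child labeled $(t'',e')$, where $e'$ is an $R$-neighbor of $e$, $t''\in L(e')$, $t'\leadsto_R t''$ and $C\in t''$. Interpret concept names by the first component. By (F1) this is a locally finite model of $\mathcal T$, and the second component maps it to $\mathcal I$. Call it a *$t$-tree over $(\mathcal I,d)$*. Attaching an $h(d)$-tree over $(\mathcal I,d)$ at every $d$ gives a model that retracts onto $\mathcal I$. ∎

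A *forest* over $\mathcal A$ is obtained by adding concept names from $\Sigma$ to individuals and attaching finitely branching, possibly infinite trees over $\Sigma$. Each non-individual $v$ of a forest $\mathcal K$ is an $R$-child of its parent for exactly one $R$. Its subtree is $\mathcal K_v$.

A forest premodel $\mathcal K$ is *initial* if it maps to every model of $\mathcal T$ and $\mathcal A$, fixing the individuals. It then maps in this way to every premodel containing $\mathcal A$, and a CQ is certain iff it holds in $\mathcal K$. It is *reduced* if, whenever $v$ is an $R$-child of $p$, no other $R$-neighbor $w$ of $p$ has $L_{\mathcal K}(v)\subseteq L_{\mathcal K}(w)$.

**Lemma 6.** *An ABox has a materialization iff it has an initial premodel, iff it has a reduced initial premodel.*

Fix for each reduced initial premodel a typing $h$ as in Lemma 5. The *profile* of an $R$-child $v$ of $p$ is
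$$\big(R,\ L_{\mathcal K}(p),\ h(v),\ \text{shape of }\mathrm{rk}_{\mathcal K}(v)\big).$$
The number of profiles has a computable bound $\ell$. The following theorem says that the profile alone determines a subtree, whatever the ABox.

**Theorem 7.** *Let $\mathcal K,\mathcal K'$ be reduced initial premodels, possibly of different ABoxes. If $v$ in $\mathcal K$ and $v'$ in $\mathcal K'$ have the same profile, then $\mathcal K_v$ and $\mathcal K'_{v'}$ are isomorphic as rooted trees.*

A *generator* is a finite set $G$ in which each $\gamma$ has a role $R_\gamma$ and a set $\Gamma_\gamma$ of concept names, both over $\Sigma$, and a set $\mathrm{ch}(\gamma)\subseteq G$. A *$\gamma$-branch* at $a$ consists, recursively, of a fresh $R_\gamma$-child of $a$ with concept names $\Gamma_\gamma$ and one $\delta$-branch at that child for each $\delta\in\mathrm{ch}(\gamma)$. The pattern $S_G$ has the concept names in $\Sigma$ and the states
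$$\gamma=\sqcap\big(\Gamma_\gamma\cup\{\hat\delta\mid\delta\in\mathrm{ch}(\gamma)\}\big),\qquad \hat\gamma=\exists R_\gamma.\sqcup\{\gamma\}.$$
All its approximations are ELIQs, and $\hat\gamma^{2j+1}$ entails the first $j$ levels of the $\gamma$-branch.

We call $G$ a *basis* if every consistent tree over $\Sigma$ has an initial premodel obtained by adding concept names and $\gamma$-branches, $\gamma\in G$, at individuals.

**Theorem 8.** *$\mathcal T$ is materializable on trees iff it has a basis with at most $\ell$ elements. It is decidable whether a given generator is a basis.*

## 4 Characterizing TBoxes, Tree-Determined Answers

We use a version of unraveling tolerance for sets of individuals. Call $\mathcal T$ *tree-determined* if the following holds for all ELIQs $C$, ABoxes $\mathcal A$ and sets $M$ of individuals:

> If $\bigvee_{a\in M}C(a)$ is certain in $\mathcal A$, then there are a tree $\mathcal D$ and a homomorphism $g:\mathcal D\to\mathcal A$ such that $\bigvee_{d\in g^{-1}(M)}C(d)$ is certain in $\mathcal D$.

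The case $M=\emptyset$ concerns inconsistency.

**Lemma 9.** *Every tree-determined TBox is materializable.*

Two elements are *$\mathcal{ELI}$-equivalent* if they satisfy the same ELIQs. Let $\mathsf{cons}(\mathcal T)$ be the set of inclusions $C\sqsubseteq D$ entailed by $\mathcal T$, where $C$ is an ELIQ and $D$ is an ELIQ or $\bot$. The next lemma uses the product construction of Lutz et al. [2011]. Products have at least one factor.

**Lemma 10.** *If a set $\Phi$ of ELIQs is satisfiable in a model of $\mathcal T$, then some element of a direct product of models of $\mathcal T$ satisfies exactly the ELIQs entailed by $\mathcal T$ and $\Phi$. An interpretation satisfies $\mathsf{cons}(\mathcal T)$ iff each of its elements is $\mathcal{ELI}$-equivalent to an element of such a product.*

*Proof.* An ELIQ holds in a product iff it holds in every coordinate. For the first claim, take one pointed model of $\mathcal T$ and $\Phi$, and for each non-entailed ELIQ one that refutes it. In the second claim, "if" is immediate. For "only if", apply the first claim and compactness to the set of ELIQs true at the given element. ∎

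To obtain a finite test, we construct one ABox. For a shape $\omega$ over $S_{\mathcal T}$, let $\mathrm{list}(\omega)$ be the set of types of infinite rank. Call $\omega$ *exact* if this list is non-empty and $(t,\omega)$ is realizable for every $t$ in it. The ABox $\mathcal E$ is defined as follows.

- Its individuals are the pairs $(\omega,Y)$ with $\omega$ exact and $\emptyset\ne Y\subseteq\mathrm{list}(\omega)$.
- A concept name holds at $(\omega,Y)$ if it belongs to all types in $Y$.
- For $r\in\Sigma$, there is an $r$-edge from $(\omega,Y)$ to $(\omega',Y')$ if $\omega,\omega'$ are $r$-compatible, every $t\in Y$ has a $t'\in Y'$ with $t\leadsto_r t'$, and every $t'\in Y'$ has such a $t\in Y$.

A typing $h$ of $\mathcal E$ is *admissible* if always $h(\omega,Y)\in\mathrm{list}(\omega)$.

**Theorem 11.** *The following conditions are equivalent:*

1. *$\mathcal T$ is tree-determined;*
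2. *every $\omega$-saturated interpretation whose elements are all $\mathcal{ELI}$-equivalent to elements of direct products of models of $\mathcal T$ is a retract of a model of $\mathcal T$;*
3. *$\mathcal T$ is materializable on trees and $\mathcal E$ has an admissible typing.*

Condition 2 is the counterpart, up to retracts, of the characterization of $\mathcal{EL}$-TBoxes by Lutz et al. Condition 3 is decidable by Lemma 4 and Theorem 8.

## 5 Characterizing TBoxes, FO-Rewritability

For a tree $\mathcal D$, let $\mathcal D|_{d,m}$ consist of $d$ and all assertions that involve an individual at distance less than $m$ from $d$. Call $\mathcal T$ *local* if every ELIQ $C$ over $\Sigma$ has a *radius* $m$: whenever $C(d)$ is certain in a consistent tree $\mathcal D$ over $\Sigma$, it is certain in $\mathcal D|_{d,m}$.

**Theorem 12.** *The following conditions are equivalent:*

1. *$\mathcal T$ is FO-rewritable;*
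2. *$\mathcal T$ is tree-determined and local, and consistency of ABoxes is FO-definable.*

It remains to decide locality. A basis reduces all queries to the approximations of finitely many states. A state can, however, be non-local although all its approximations are local.

**Example 13.** Let $\mathcal T=\{B\sqsubseteq\exists r.B\}$ and $s=\exists r.\sqcup\{s\}$. In a tree, all approximations of $s$ are certain at $d$ iff an $r$-path leads from $d$ to an instance of $B$. This is not a local property. Nevertheless each $s^n$ has radius $n$, and $\mathcal T$ is FO-rewritable.

Fix a basis $G$ and work with the pattern $S_G$. All trees in the rest of this section are over $\Sigma$. Let $\mathbb B$ have as elements the realizable pairs $b=(t,\omega)$. A concept name holds at $b$ if it is in $t$. The pair $(t',\omega')$ is an $R$-neighbor of $b$ if $t\leadsto_R t'$ and $\omega,\omega'$ are $R$-compatible. We say that $b$ *excludes* the states of finite rank in $\omega$. Put
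$$\mathrm{val}(\mathcal D,d)=\{f(d)\mid f:\mathcal D\to\mathbb B\text{ a homomorphism}\}.$$

**Lemma 14.** *The homomorphisms from a tree $\mathcal D$ to $\mathbb B$ are exactly the maps that record the types and shapes of its individuals in some ranked model of $\mathcal T$ and $\mathcal D$. Hence $\mathcal D$ is consistent iff $\mathrm{val}(\mathcal D,d)\neq\emptyset$, and all approximations of $s$ are certain at $d$ iff no member of $\mathrm{val}(\mathcal D,d)$ excludes $s$.*

*Proof.* Ranked models clearly give homomorphisms. Given a homomorphism, attach realizing models to $\mathcal D$. The result is a model by (F1). Each single edge of $\mathcal D$ is ranked by a compatible pair of vectors. Joining edges and models one at a time by Lemma 3 ranks the whole. For the last claim, a finite rank refutes an approximation, and a refuted approximation gives a finite entry of $\mathrm{rk}$. ∎

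Values can be computed bottom-up. Suppose $d$ has concept names $\Gamma$ and $R_i$-children whose subtrees have values $X_i$. Then its value is
$$[\Gamma,(R_i,X_i)_i]=\{c\in\mathbb B\mid c\text{ satisfies }\Gamma\text{ and has an $R_i$-neighbor in $X_i$ for each }i\}.$$
So the set $V$ of all values of trees is computable.

Like Lutz et al., we run an elimination procedure on pairs of a single description and a set of descriptions. For a set $P$ of pairs $(b,X)$, let $\mathrm{Step}(P)$ consist of all
$$\big(b,\ [\Gamma,(R_i,X_i)_i]\big)$$
such that $b$ satisfies $\Gamma$ and, for each $i$, has an $R_i$-neighbor $b_i$ with $(b_i,X_i)\in P$. The family is finite and may be empty. Repetitions are irrelevant, so Step is computable. Define
$$P_0=\{((t,\omega_\infty),X)\mid t\in\mathsf{tp},\ X\in V\},\qquad P_{m+1}=P_0\cap\mathrm{Step}(P_m).$$
By induction, $((t,\omega_\infty),X)\in P_m$ iff there is a tree $\mathcal D$ with root $d$ and value $X$ such that $\mathcal D|_{d,m}$ has a typing sending $d$ to $t$. The sequence decreases, so we can compute $k$ with $P_m=P_k$ for all $m\geq k$.

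Let $Q$ be the least set that contains $P_k$ and is closed under Step. A pair $(b,X)$ is *critical* if $X\ne\emptyset$ and some state is excluded by $b$ but by no member of $X$.

**Theorem 15.** *$\mathcal T$ is local iff $Q$ contains no critical pair. In that case, every ELIQ over $\Sigma$ of depth $n$ has radius $2n+k+1$.*

*Proof of Theorem 1.* Search for a basis with at most $\ell$ elements, and check that $\mathcal E$ has an admissible typing. By Theorems 8 and 11, this decides whether $\mathcal T$ is tree-determined. If it is, use the basis to test locality by Theorem 15. Test FO-definability of consistency by applying (F3) to $\mathbb B_{\mathcal T}$. By Theorem 12, $\mathcal T$ is FO-rewritable iff all tests succeed. ∎

Theorem 15 and the proof of Theorem 12 also bound the rewritings.

**Corollary 16.** *For an FO-rewritable $\mathcal{ALCI}$-TBox one can compute $c$ such that, on consistent ABoxes, every ELIQ over $\Sigma$ of depth $n$ is rewritable into a finite disjunction of ELIQs of depth at most $2n+c$.*

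## 6 Discussion

Although FO-rewritability of a TBox concerns infinitely many queries, Theorem 7 reduces them to finitely many regular trees, and Theorem 15 treats all approximations of these trees at once. We have not optimized the procedure, and the exact complexity of the problem remains open.

Like Lutz and Wolter, we require rewritings to be correct on all ABoxes. The weaker notion that disregards inconsistent ABoxes is not covered. It would also be interesting to treat transitive roles and the guarded fragment, where our use of locally finite forests would have to be replaced.

## A Proofs for Section 3

**Proof of Lemma 4.** Call $(t,\omega)$ *sound* if no concept name of finite rank is in $t$, and every conjunction of finite rank has a conjunct of smaller rank. Let $U$ be the least set that contains:

- all pairs $(t,\omega_\infty)$;
- every sound $(t,\omega)$ such that each $\exists R.C\in t$ has some $(t',\omega')\in U$ with $C\in t'$, $t\leadsto_R t'$, and $\omega,\omega'$ $R$-compatible.

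This set is computable, and its members are realizable by induction. Indeed, take a new root with the concept names of $t$, and connect it to realizing models of the pairs $(t',\omega')$. This gives a model by (F1). Repeated use of Lemma 3 gives the ranking.

Conversely, let $\rho$ rank a model of $\mathcal T$. By (1) and induction on $j$, the type of any $d$, paired with the shape of $\rho^{<j}(d)$, belongs to $U$. For large $j$ we have $\rho^{<j}(d)=\rho(d)$. ∎

**Proof of Lemma 6.** A model that retracts onto an initial premodel is a materialization.

For the converse, let $\mathcal J$ be any model of $\mathcal T$ and $\mathcal A$. Form $\mathcal J^\circ$ by attaching to each individual $a$ of $\mathcal A$ a $t$-tree over $(\mathcal J,a)$, where $t$ is the type of $a$ in $\mathcal J$. This is a locally finite forest and a model of $\mathcal T$. It maps to $\mathcal J$, fixing the individuals.

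Now let $\mathcal I$ be a materialization. Every finite initial part of the tree attached at $a$ in $\mathcal I^\circ$ is an ELIQ true at $a$ in $\mathcal I$. It is therefore certain, and true at $a$ in $\mathcal J^\circ$. By König's lemma, the whole tree maps to $\mathcal J^\circ$, fixing $a$. Thus $\mathcal I^\circ$ is initial.

To reduce an initial premodel $\mathcal K$, consider for each $p$ and $R$ the maximal values of $L_{\mathcal K}$ on the $R$-neighbors of $p$. For each such value that is attained only by children of $p$, keep one $R$-child with that value. Delete all other $R$-children with their subtrees.

The restriction of $L_{\mathcal K}$ to the result is a support, since a deleted witness can be replaced by a surviving neighbor whose value is at least as large. So the result is a premodel by Lemma 5, and its $L$-values are unchanged. It is reduced by construction, and initial because it is contained in $\mathcal K$. ∎

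**Proof of Theorem 7.** Let $\mathcal M$ be obtained from $\mathcal K$ by replacing $\mathcal K_v$ with a copy of $\mathcal K'_{v'}$. Define $\mathcal M'$ symmetrically. Equal profiles imply $L_{\mathcal K}(v)=L_{\mathcal K'}(v')$, so $v$ and $v'$ also have the same concept names. Let $L$ label each element of $\mathcal M$ by its value in $\mathcal K$ or $\mathcal K'$.

The two typings combine to a typing of $\mathcal M$. Moreover, $L$ is a support, because the roles at $v,v'$ and the values at their parents agree. Thus $\mathcal M$ is a premodel and $L\subseteq L_{\mathcal M}$ pointwise.

For the reverse inclusion, apply Lemma 3 to $\mathcal K$ without the proper descendants of $v$, and to $\mathcal K'_{v'}$, with the restrictions of $\mathrm{rk}_{\mathcal K}$ and $\mathrm{rk}_{\mathcal K'}$. The resulting ranking of $\mathcal M$ is finite on every state outside $L$. Hence $L_{\mathcal M}=L$. The same holds for $\mathcal M'$, so we write $L$ in all four forests.

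By initiality there are homomorphisms $g:\mathcal K\to\mathcal M$ and $g':\mathcal K'\to\mathcal M'$ fixing the individuals. They can only increase $L$-values.

*Claim 1.* $g(v)=v'$ and $g'(v')=v$.

Follow the path from an individual down to $v$. Suppose that $g$ fixes a proper ancestor $p$ of $v$, and that the next node $x$ is an $R$-child of $p$. Then $g(x)$ is an $R$-neighbor of $p$ with $L(x)\subseteq L(g(x))$. The neighbors of $p$ have the same roles and values in $\mathcal M$ as in $\mathcal K$. Since $\mathcal K$ is reduced, $g(x)=x$, or $g(x)=v'$ if $x=v$. The argument for $g'$ is symmetric.

*Claim 2.* For each $x\in\mathcal K_v$, the node $x'=g(x)$ lies in $\mathcal K'_{v'}$, and $g'(x')=x$ and $L(x')=L(x)$. Moreover, $x$ and $x'$ are joined to their parents by the same role, and these parents have equal values.

For $x=v$, this follows from Claim 1 and the equality of profiles. Assume it for $x$, let $y$ be an $R$-child of $x$, and put $y'=g(y)$. Then $y'$ is an $R$-neighbor of $x'$ with $L(y)\subseteq L(y')$. If $y'$ were the parent of $x'$, the parent of $x$ would be an $R$-neighbor of $x$ whose value contains $L(y)$. This is impossible since $\mathcal K$ is reduced. So $y'$ is an $R$-child of $x'$.

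Now $g'(y')$ is an $R$-neighbor of $x$ in $\mathcal M'$ with
$$L(y)\subseteq L(y')\subseteq L(g'(y')).$$
The neighbors of $x$ have the same roles and values in $\mathcal M'$ as in $\mathcal K$. Hence $g'(y')=y$ and $L(y')=L(y)$, which proves the claim.

By Claim 2 and its symmetric version, $g$ and $g'$ restrict to mutually inverse homomorphisms between the two subtrees. ∎

**Proof of Theorem 8.** A basis yields materializations by Lemma 6.

Conversely, assume materializability on trees. Let $G$ be the set of profiles occurring in reduced initial premodels of trees over $\Sigma$. For each $\gamma\in G$, choose a node $v_\gamma$ with that profile. Let $R_\gamma$ be its role, $\Gamma_\gamma$ its concept names, and $\mathrm{ch}(\gamma)$ the profiles of its children. Distinct children of a node have distinct profiles, since the premodel is reduced.

By Theorem 7, the subtree at any node of profile $\gamma$ is isomorphic to the subtree at $v_\gamma$. Applying this level by level shows that every such node starts a $\gamma$-branch. Thus $G$ is a basis, by Lemma 6.

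For decidability, represent a tree $\mathcal D$ as a finite prefix-closed subset of $\mathbb N^*$, labeled with concept names and with the role leading from each parent. Represent forests over $\mathcal D$ as labeled prefix-closed supersets. MSO can express the following:

- $\mathcal D$ is consistent, that is, has a typing.
- A forest $\mathcal K$ arises from $\mathcal D$ by adding concept names and branches. For this, label its new nodes with elements of $G$.
- $\mathcal K$ is a premodel, by Lemma 5.
- Every forest $\mathcal J$ over $\mathcal D$ that is a model of $\mathcal T$ has a support for $S_G$ that contains, at each individual, its concept names in $\mathcal K$ and the states $\hat\gamma$ of its branches in $\mathcal K$.

A $\gamma$-branch maps to $\mathcal J$ at $a$ iff some support contains $\hat\gamma$ at $a$. By the construction of $\mathcal J^\circ$ above, the last item therefore says that $\mathcal K$ maps to all models of $\mathcal T$ and $\mathcal D$. So being a basis is expressed by an MSO sentence, and (F4) applies. ∎

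## B Proofs for Section 4

**Proof of Lemma 9.** Suppose that a consistent $\mathcal A$ has no materialization. By compactness, some disjunction $C_1(a_1)\vee\dots\vee C_n(a_n)$ of ELIQs is certain, although no disjunct is. We may assume that every $C_i$ is satisfiable with respect to $\mathcal T$. Take fresh role names $s_i,s_i'$ and put
$$C=\mathop{\sqcap}_{i\le n}\,(\exists s_i.C_i\sqcap\exists s_i'.C_i).$$

Let $\mathcal A'$ be the disjoint union of $n+1$ copies of $\mathcal A$ and of the trees $C_i$, with roots $c_i$. For each $i$ and each pair of distinct copies of $\mathcal A$, add a new individual *of index $i$* with:

- an $s_i$-edge to $a_i$ in the first copy;
- an $s_i'$-edge to $a_i$ in the second copy;
- an $s_j$-edge and an $s_j'$-edge to $c_j$, for each $j\ne i$.

Let $M$ be the set of new individuals. In every model, two copies satisfy the same disjunct. So $\bigvee_{a\in M}C(a)$ is certain in $\mathcal A'$.

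Let $g:\mathcal D\to\mathcal A'$ be a homomorphism from a tree, rooted arbitrarily. Deleting the edges with fresh roles splits $\mathcal D$ into consistent components, each with a unique top node.

Consider $d$ such that $g(d)\in M$ has index $i$. One of $s_i,s_i'$ does not label the edge between $d$ and its parent. All successors of $d$ along that role are children of $d$, hence top nodes, and they are mapped to copies of $a_i$. By (F2), the component of each has a model of $\mathcal T$ refuting $C_i$ at the top node.

Each component receives at most one such requirement, since its top node has at most one parent. Choose disjoint models of the components accordingly, with the fresh roles empty, and restore the deleted edges. This gives a model of $\mathcal T$ and $\mathcal D$ in which $C$ fails throughout $g^{-1}(M)$. Hence $\mathcal T$ is not tree-determined. ∎

**Proof of Theorem 11.**

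*(1 ⇒ 3)* Materializability follows from Lemma 9. Define $\mathcal E_N$ like $\mathcal E$, but with vectors in place of shapes. We use the vectors of exact shape whose finite entries are below $N$, and edges require compatibility of the vectors. Fix a ranked realizing model for each realizable pair. Let $m$ exceed all finite entries at the realizing elements.

Let $g:\mathcal D\to\mathcal E_N$ be a homomorphism from a tree, and write $g(d)=(u_d,Y_d)$. The edge condition lets us choose, from the root downwards, a typing with $h(d)\in Y_d$. By exactness, $h(d)$ is realizable with the shape of $u_d$. It follows that the vectors $u_d$ form a ranking of $\mathcal D$.

Attach the fixed realizing models. By (F1) and Lemma 3, the result is a model of $\mathcal T$ and $\mathcal D$ in which $t^{mN+1}$ fails at $d$ for all types $t\notin\mathrm{list}(u_d)$. The exponent does not depend on $\mathcal D$.

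Since $\mathcal T$ is tree-determined, $\mathcal E_N$ is consistent, and no ELIQ disjunct of $t^{mN+1}$ is certain at $(u,Y)$ when $t\notin\mathrm{list}(u)$. Every element of a model satisfies all approximations of its own type. So the types in a materialization of $\mathcal E_N$ form a typing $h_N$ with $h_N(u,Y)\in\mathrm{list}(u)$.

Color each $u$ by the function $Y\mapsto h_N(u,Y)$. The number of colors is independent of $N$. Vectors of a fixed shape with $j$ distinct finite values correspond to $j$-element subsets of $\{0,\dots,N-1\}$. By Ramsey's theorem, for large $N$ there is thus a set $H$ of $2|S_{\mathcal T}|$ numbers such that the color of a vector with finite entries in $H$ depends only on its shape.

Put $h(\omega,Y)=h_N(u,Y)$ for any such vector $u$ of shape $\omega$. Compatible shapes have compatible representatives over $H$, so every edge of $\mathcal E$ lifts to an edge of $\mathcal E_N$ over $H$. Hence $h$ is an admissible typing.

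*(3 ⇒ 2)* Let $\mathcal I$ be as in Condition 2. It satisfies $\mathsf{cons}(\mathcal T)$ by Lemma 10, and $L_{\mathcal I}$ is a support.

Let $g:\mathcal D\to\mathcal I$ be a homomorphism from a tree over $\Sigma$. Reading $\mathcal D$ as an ELIQ shows that it is consistent, and that every ELIQ certain at $d$ holds at $g(d)$. Take a materialization of $\mathcal D$. Each approximation of the type of $d$ has a certain disjunct, and so holds at $g(d)$. Thus $\mathcal D$ has a typing $h$ with $h(d)\in L_{\mathcal I}(g(d))$ for all $d$. Call such typings *allowed*.

For $x\in\Delta^{\mathcal I}$, let $Y_x$ be the set of types $t$ such that, for all $\mathcal D$, $g$ and $d$ as above with $g(d)=x$, some allowed typing sends $d$ to $t$. Choose a counterexample for each type outside $Y_x$ and merge them at their roots, together with a one-element tree carrying the concept names from $\Sigma$ true at $x$. This gives a tree $\mathcal D_x$ whose allowed typings all send its root into $Y_x$. Hence $Y_x$ is non-empty. Applying the definition to the one-element tree shows that all members of $Y_x$ lie in $L_{\mathcal I}(x)$ and contain those concept names.

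Let $y$ be an $R$-neighbor of $x$, and let $t\in Y_x$. Apply the definition of $Y_x$ to the tree consisting of a new root with an $R$-edge to $\mathcal D_y$. This gives $t'\in Y_y$ with $t\leadsto_R t'$.

Let $\omega_x$ be the shape of $\mathrm{rk}_{\mathcal I}(x)$. It is exact: for each type $t\in L_{\mathcal I}(x)$, pull $\mathrm{rk}_{\mathcal I}$ back to a $t$-tree over $(\mathcal I,x)$. So $x\mapsto(\omega_x,Y_x)$ maps the $\Sigma$-reduct of $\mathcal I$ to $\mathcal E$. Composing with an admissible typing and applying Lemma 5 shows that $\mathcal I$ is a premodel.

*(2 ⇒ 1)* Suppose that no tree is a witness for $\mathcal A$, $M$ and $C$. Let $\Phi_a$ be the set of ELIQs true at $a$ in the interpretation $\mathcal A$, and let $\tau(a)$ be the set of ELIQs entailed by $\mathcal T$ and $\Phi_a$. Members of $\Phi_a$ are trees mapping to $\mathcal A$. By compactness, $\Phi_a$ is therefore satisfiable with respect to $\mathcal T$, and $C\notin\tau(a)$ for $a\in M$.

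Using Lemma 10, attach at each $a$ a product $\mathcal I_a$ of models in which $a$ satisfies exactly $\tau(a)$. Call the result $\mathcal I$.

By induction on ELIQs, each element of $\mathcal I_a$ satisfies the same ELIQs in $\mathcal I$ as in $\mathcal I_a$. Concept names asserted at $a$ belong to $\tau(a)$. The only other case of interest is $\exists R.D$ at $a$, witnessed by an edge of $\mathcal A$ to $b$. Then $D\in\tau(b)$ by induction, so $\mathcal T\models D'\sqsubseteq D$ for some $D'\in\Phi_b$. Since $\exists R.D'\in\Phi_a$, we obtain $\exists R.D\in\tau(a)$.

Thus $\mathcal I$ satisfies $\mathsf{cons}(\mathcal T)$. It has an $\omega$-saturated elementary extension [Chang and Keisler, 1990], which by Lemma 10 and Condition 2 is a retract of a model of $\mathcal T$. This model contains $\mathcal A$ and refutes $C$ at every $a\in M$. ∎

## C Proofs for Section 5

**Proof of Theorem 12.**

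*(1 ⇒ 2)* For a fresh $N$, the query $\exists x\,N(x)$ is certain in an ABox without $N$ iff the ABox is inconsistent. So consistency is FO-definable.

For an ELIQ $C$, the CQ $\exists x\,(N(x)\wedge C(x))$ is certain exactly in the ABoxes that do not map to $\mathbb B_C$. By (F3), $\mathbb B_C$ has finitely many tree obstructions. By (F2), $\mathcal T$ is tree-determined, and hence materializable by Lemma 9.

Let $m$ exceed the size of these obstructions, and let $C(d)$ be certain in a consistent tree $\mathcal D$. Some obstruction maps to $\mathcal D\cup\{N(d)\}$. It is consistent, so by materializability $C$ is certain at one of its $N$-individuals. That individual is mapped to $d$, and apart from $N$ the image lies in $\mathcal D|_{d,m}$. Hence $\mathcal T$ is local.

*(2 ⇒ 1)* Since consistency is FO-definable, it suffices to treat consistent ABoxes $\mathcal A$. Again $\mathcal T$ is materializable.

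First let $C$ be an ELIQ over $\Sigma$ with radius $m$. Apply tree-determinedness to the $\Sigma$-reduct of $\mathcal A$, then materializability of the resulting tree, then locality. This shows that $C(a)$ is certain iff $a$ satisfies in $\mathcal A$ some ELIQ $C'$ over $\Sigma$ of depth at most $m$ with $\mathcal T\models C'\sqsubseteq C$. Up to equivalence there are finitely many such $C'$, so $C$ has a rewriting.

Now let $q$ be a CQ and $\mathcal K$ a reduced initial premodel of $\mathcal A$. Consider a match of $q$ in $\mathcal K$, and a component of $q$ mapped entirely to non-individuals. If the top node of its image has depth greater than $\ell$, then two nodes on the path to it have the same profile. By Theorem 7, the image can then be moved upwards. So if there is a match, there is one of depth at most $\ell+|q|$.

Close the image of such a match under parents. The result consists of at most $|q|$ individuals, assertions of $\mathcal A$ about them that use symbols of $q$, and ELIQs over $\Sigma$ of bounded size that are true at them in $\mathcal K$. These ELIQs are certain. Up to renaming there are finitely many such configurations.

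Hence $q(\bar a)$ is certain iff, for one of finitely many configurations that entail $q$, there are individuals that satisfy its assertions in $\mathcal A$ and at which its ELIQs are certain. Substituting the rewritings of the ELIQs gives an FO formula. ∎

**Proof of Theorem 15.** Suppose that $(b,X)\in Q$ is critical for the state $s$. Its derivation gives a tree $\mathcal F$ with root $d$ and a homomorphism $f:\mathcal F\to\mathbb B$ with $f(d)=b$. Some leaves $x$ of $\mathcal F$ carry pairs $(f(x),X_x)\in P_k$, and all other nodes come from applications of Step.

By Lemma 14, $f$ is realized in a ranked model $\mathcal J$ of $\mathcal T$ and $\mathcal F$. Choose $n$ greater than the rank of $s$ at $d$.

Let $m$ be arbitrary. Since $P_k\subseteq P_m$, we can attach at each of the distinguished leaves $x$ a tree $\mathcal D_x$ of value $X_x$, such that $\mathcal D_x|_{x,m}$ has a model in which $x$ has the type given by $f(x)$. The resulting tree $\mathcal D$ has value $X$ at $d$. By Lemma 14, it is consistent and $s^n(d)$ is certain in it.

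Now attach the models of the $\mathcal D_x|_{x,m}$ to $\mathcal J$. By (F1), this gives a model of $\mathcal T$ and $\mathcal D|_{d,m}$. The shape at each $x$ is $\omega_\infty$, so the ranking of $\mathcal J$ extends by giving all new elements infinite ranks. Thus $s^n$ still fails at $d$. As $n$ is independent of $m$, the ELIQ $s^n$ has no radius.

Conversely, suppose that $Q$ contains no critical pair.

*Claim.* If all approximations of $s$ are certain at $d$ in a consistent tree $\mathcal D$, then $s^n(d)$ is certain in $\mathcal D|_{d,n+k}$.

Otherwise some model $\mathcal J$ of $\mathcal T$ and $\mathcal D|_{d,n+k}$ has $\rho(d)(s)<n$, where $\rho=\mathrm{rk}_{\mathcal J}$. Root $\mathcal D$ at $d$, and let $\mathcal D_x$ be the subtree at $x$. For $0\le j\le n$ and $x$ at depth $n-j$, let $b_x$ consist of the type of $x$ in $\mathcal J$ and the shape of $\rho^{<j}(x)$. This pair is realizable. We show by induction on $j$ that
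$$(b_x,\mathrm{val}(\mathcal D_x,x))\in Q.$$

For $j=0$, the shape is $\omega_\infty$, and $\mathcal J$ gives a typing of $\mathcal D_x|_{x,k}$. So the pair is in $P_k$. For $j>0$, property (1) shows that $b_y$ is an $R$-neighbor of $b_x$ for each $R$-child $y$ of $x$. So the pair arises by Step from those of the children.

At the root, $b_d$ excludes $s$. By Lemma 14, $\mathrm{val}(\mathcal D,d)$ is non-empty and none of its members excludes $s$. This is a critical pair, and the contradiction proves the claim.

Finally, let an ELIQ $C$ over $\Sigma$ of depth $n$ be certain at $d$ in a consistent tree $\mathcal D$. It has a match in an initial premodel given by the basis $G$. This match uses role assertions of $\mathcal D|_{d,n}$. At an individual $a$ at distance $i\le n$ from $d$, it may also use concept names and the first $n-i$ levels of $\gamma$-branches.

By initiality, all approximations of the corresponding states are certain at $a$. By the claim, those concept names and the ELIQs $\hat\gamma^{2(n-i)+1}$ are certain at $a$ in
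$$\mathcal D|_{a,\,2(n-i)+1+k}\ \subseteq\ \mathcal D|_{d,\,2n+k+1}.$$
Hence the match can be reproduced in every model of $\mathcal T$ and $\mathcal D|_{d,2n+k+1}$, and $C$ has radius $2n+k+1$. ∎
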